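\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\z}{\mathfrak z}
\newcommand{\CO}{\mathcal O}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\hh}{ht}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step - #1.}}

\title[The conjectures of Eisenbud and Evans without patching]{The conjectures of Eisenbud and Evans over subrings of polynomial rings, without patching}
\author{Claude}
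\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a commutative Noetherian ring of dimension $d$. Banerjee proved that the three conjectures of Eisenbud and Evans hold over geometric subrings of $R[T]$, and that the one on cancellation also holds over geometric subrings of $R[T,f^{-1}]$. We give a short proof of these theorems which uses no patching and does not assume the known case of $R[T]$. All three come from one proposition: a tuple of elements in general position acquires maximal rank at every prime once $T$ is replaced by $bT$, for a suitable $b\in R$.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative Noetherian ring of finite dimension $d$. Consider the following statements about finitely generated modules over a ring $A$ of dimension $d+1$. The terminology is explained in Section \ref{s2}.
\begin{enumerate}[1.]
\item\label{c1} If $\mu_\p(M)\ge d+1$ at every prime $\p$, then $M$ contains a basic element.
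\item\label{c2} A projective module $P$ of rank at least $d+1$ is \emph{cancellative}: $A\oplus Q\cong A\oplus P$ implies $Q\cong P$.
\item\label{c3} Every module $M$ has a generating set of size
\[e(M)=\sup\{\mu_\p(M)+\dim(A/\p):\ \p\in\Spec(A),\ \dim(A/\p)\le d\}.\]
\end{enumerate}
Eisenbud and Evans \cite{EEC} conjectured them for $A=R[T]$. The third is a theorem of Sathaye \cite{Sa} (for affine domains over infinite fields) and Mohan Kumar \cite{MK}, and the first two are theorems of Plumstead \cite{P}. Banerjee \cite{B} extended all three to the \emph{geometric subrings} of $R[T]$, such as the Rees algebra of an ideal containing a non-zero divisor. He also proved the second for geometric subrings of $R[T,f^{-1}]$. The purpose of this article is to prove Banerjee's theorems directly from textbook commutative algebra.

\subsection{Literature survey}
The proofs in \cite{B} follow Plumstead's method. Each problem is solved on two open sets covering $\Spec(A)$, and the solutions are glued by Quillen's splitting lemma \cite{Q}. For statements \ref{c1} and \ref{c3}, the gluing requires a cokernel or a kernel to be extended on the overlap, and this is deduced from Plumstead's cancellation theorem. Cancellation over subrings of $R[T,f^{-1}]$ is reduced to a result on torsion-free modules over $A\cap R[T]$, again proved by patching.

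Plumstead's results had earlier been carried over to Laurent polynomial rings by Mandal \cite{Ma}, and to overrings of polynomial rings by Bhatwadekar--Roy \cite{BR} and Rao \cite{R}. A geometric subring lies between a polynomial ring $R[sT]$ and its total quotient ring, so the theorems considered here overlap with that work. More recently, Garg and Gupta \cite{GG} treated projective modules over graded subalgebras of $R[T,T^{-1}]$, using a local-global principle and patching.

The work closest in method to ours is that of Lindel \cite{L}; see also its adaptation in \cite[Section 3.1]{KS}. Lindel produces unimodular elements by lifting a substitution of the variable, congruent to the identity modulo a power of an element $s$, to semilinear maps on a module and its dual. We take the idea of such a substitution from him.

\subsection{Our approach}
Choose $s\in R$ such that $A_s=R_s[T]$ and $M_s$ is extended from $R_s$. Elements of $M$ can then be written as polynomials in $T$. A tuple $x(T)$ in general position has maximal rank everywhere, except at some primes which contain a certain $b\in 1+s^NR$ and do not contain $T$. The self-map of $\Spec(R_s[T])$ given by $T\mapsto bT$ misses all such primes, so $x(bT)$ has maximal rank wherever $s$ is invertible. For large $N$ this tuple lies in $M$ and agrees with $x(T)$ modulo $s$, so it has maximal rank at the other primes too.

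The substitution need not preserve $A$ or $M$, since we apply it to only finitely many elements. We follow only their images in the fibres of $M$, so the argument treats generators and basic elements alike, and neither case needs cancellation. Cancellation itself follows from the case of one element.

The other ingredients are known, and we prove them in the form needed. Lemma \ref{gp} is the general position argument of Forster \cite{F}, Swan \cite{Sw} and Eisenbud--Evans \cite{EE}, with a variant of Plumstead's generalized dimension functions. The removal of torsion goes back to \cite{MK} and \cite{P}. In Proposition \ref{trans}, Step 1 is a form of the descent in \cite[Lemma 4.1]{BR}, and the matrix $\alpha(bX)\alpha(X)^{-1}$ of Step 2 is familiar from the local-global arguments of Quillen \cite{Q} and Vaserstein.

\subsection{Main results}
Section \ref{s2} contains the definitions and the general position lemma. In Section \ref{s3} we prove the substitution result (Proposition \ref{sub}) and deduce the existence of basic elements (Theorem \ref{basic}). Section \ref{s4} proves cancellation (Theorem \ref{cancel}), and Section \ref{s5} bounds the number of generators (Theorem \ref{gen}). These three theorems give Theorems 3.3, 4.5 and 5.3 of \cite{B}, respectively, in full generality.

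\section{Preliminaries}\label{s2}

\noindent\textbf{Convention.} Rings are commutative and Noetherian, modules are finitely generated, and $\dim(R)=d<\infty$. For an $A$-module $M$ and a prime $\p$ with residue field $k(\p)$, put $M(\p)=M\otimes_Ak(\p)$ and $\mu_\p(M)=\dim_{k(\p)}M(\p)$. An element $x\in M$ is \emph{basic} if its image in every $M(\p)$ is non-zero. It is \emph{unimodular} if the ideal $\CO(x)=\{\phi(x):\phi\in\Hom_A(M,A)\}$ equals $A$. When $M$ is projective, $\CO(x)\subset\p$ if and only if $x$ vanishes in $M(\p)$. Torsion means torsion with respect to the non-zero divisors of $A$.

\begin{definition}[\cite{BBP}, \cite{B}]
Let $f\in R[T]$ be a non-zero divisor. A Noetherian ring $A$ with $R\subset A\subset R[T,f^{-1}]$ is a \emph{geometric subring} of $R[T,f^{-1}]$ if $\dim(A)=d+1$ and $A_s=R_s[T,f^{-1}]$ for some non-zero divisor $s\in R$.
\end{definition}

We allow $f=1$, so this covers the rings $R[T,f^n]$, $n\in\mathbb Z$, of \cite{B}. The element $s$ may be replaced by any multiple which is a non-zero divisor of $R$. If $f=1$, then no minimal prime of $A$ is maximal, because minimal primes avoid $s$ and the assertion holds in $R_s[T]$.

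\begin{lemma}\label{red}
Let $A$ be a geometric subring of $R[T,f^{-1}]$.
\begin{enumerate}[\quad(1)]
\item $A_{\rm red}$ is a geometric subring of $R_{\rm red}[T,f^{-1}]$.
\item If $R$ is reduced and $M$ is a torsion-free $A$-module, then $s$ can be chosen so that $M_s\cong L\otimes_{R_s}A_s$ for an $R_s$-module $L$. If $M$ is projective of constant rank, then $L$ can be taken free.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The nilradical of $R$ generates that of $R[T,f^{-1}]$, so $A_{\rm red}$ is the image of $A$ in $R_{\rm red}[T,f^{-1}]$. The elements $s$ and $f$ lie in no minimal prime, so they remain non-zero divisors.

(2) The total quotient ring $K$ of $R$ is a finite product of fields. Hence $K\otimes_RA=K[T,f^{-1}]$ is a corresponding product of principal ideal domains, and $K\otimes_RM$ is free over each factor. So $M$ and $L_0\otimes_RA$ become isomorphic over $K\otimes_RA$ for some $R$-module $L_0$, which can be taken free in the constant rank case. By finite presentation, they are isomorphic after inverting a single non-zero divisor of $R$.
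\end{proof}

Basic elements, generating sets and isomorphisms of projective modules lift modulo the nilradical, and the numbers $\mu_\p(M)$ and $\dim(A/\p)$ are unaffected. By (1), we may therefore assume that $R$ is reduced in each of the three theorems.

\begin{definition}
Let $A$ be any ring, $M$ an $A$-module and $g\in A$. Let $x=(x_1,\dots,x_e)\in M^e$.
\begin{enumerate}[\quad(1)]
\item We write $\rho_\p(x)$ for the dimension of the span of the $x_i$ in $M(\p)$. We call $x$ \emph{degenerate} at $\p$ if $\rho_\p(x)<\min\{e,\mu_\p(M)\}$.
\item A chain of primes $\p_0\subsetneq\dots\subsetneq\p_l$ is \emph{level} if $\mu_{\p_i}(M)$ is independent of $i$, and $g$ lies in all or none of the $\p_i$. Let $h(\p)$ be the greatest length $l$ of a level chain with $\p_l=\p$.
\item We call $x$ \emph{general} for $g$ if $h(\p)>|e-\mu_\p(M)|$ at every prime $\p$ where $x$ is degenerate.
\end{enumerate}
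\end{definition}

Given a tuple $z$ in $M$, partition $\Spec(A)$ according to the values of $\mu_\p(M)$ and $\rho_\p(z)$, and according to whether $g\in\p$. There are finitely many parts. They are locally closed, since $\rho_\p(z)=\mu_\p(M)-\mu_\p(M/\sum Az_i)$ and $\mu_\p$ is upper semicontinuous. Hence each part has finitely many minimal members, which we call the \emph{critical} primes of $z$. Every non-critical prime $\p$ properly contains a critical prime $\q$ in the same part, and then
\begin{equation}\label{crit}
\mu_\q(M)=\mu_\p(M),\qquad \rho_\q(z)=\rho_\p(z),\qquad h(\q)\le h(\p)-1.
\end{equation}

\begin{lemma}\label{gp}
Let $g\in A$, and let $M=N+Ax_1+\dots+Ax_e$ for a submodule $N$. Suppose that either {\rm(a)} $e=1$, or {\rm(b)} $e\ge\mu_\p(M)$ for all $\p$. Then $M=N+Ay_1+\dots+Ay_e$ for some tuple $y$ which is general for $g$. In case {\rm(a)} one can take $y_1\in x_1+N$.
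\end{lemma}

\begin{proof}
Write $\mu_\p=\mu_\p(M)$. We shall run through the critical primes of a tuple, taking larger primes before smaller ones. For each of them choose $c_\p\notin\p$ lying in all the earlier ones. A change by a multiple of $c_\p$ then does not affect the fibres at earlier primes.

(a) Let $x_2,\dots,x_u$ generate $N$. By descending induction on $i$, we arrange that
\[\rho_\p(x_1,\dots,x_i)\ge\min\{i,\ \mu_\p-h(\p)\}\quad\text{for all }\p.\]
This holds for $i=u$. Suppose that it holds for $z=(x_1,\dots,x_{i+1})$, where $i\ge1$, and run through the critical primes of $z$. If $x_1,\dots,x_i$ are dependent in $M(\p)$ and their span does not contain $x_{i+1}$, choose one of them, $x_j$, in the span of the others and replace it by $x_j+c_\p x_{i+1}$. This does not change the submodule generated by $z$. Afterwards $\rho_\p(x_1,\dots,x_i)\ge\min\{i,\rho_\p(z)\}$ at each critical prime, which gives the required inequality there. At any other prime, \eqref{crit} gives
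\[\rho_\p(x_1,\dots,x_i)\ge\rho_\q(z)-1\ge\min\{i,\ \mu_\p-h(\p)\}.\]
We have changed $x_1$ only by elements of $N$, and the inequality for $i=1$ says that it is now general.

(b) By ascending induction on $i$, we arrange that
\[\rho_\p(x_1,\dots,x_i)\ge\min\{\mu_\p,\ i-h(\p)\}\quad\text{for all }\p.\]
This is trivial for $i=0$. Suppose that it holds for $z=(x_1,\dots,x_i)$, where $i<e$, and run through the critical primes of $z$. If the span of $z$ in $M(\p)$ is a proper subspace containing $x_{i+1}$, then some $m\in N+\sum_{j>i+1}Ax_j$ lies outside it, and we replace $x_{i+1}$ by $x_{i+1}+c_\p m$. This preserves the equality $M=N+\sum Ax_j$. The inequality for $i+1$ now holds at the critical primes by construction, and at the others by \eqref{crit}. For $i=e$ it says that $x$ is general.
\end{proof}

Taking $N=M$ shows that general $e$-tuples exist in both cases.

\begin{corollary}\label{gpp}
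Let $P$ be a projective $A$-module, $(a,p)\in A\oplus P$ a unimodular element and $g\in A$. Then some element of $p+aP$ is general for $g$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{gp}(a) to $M=Ap+aP$ and $N=aP$. The modules $M$ and $P$, and hence their functions $h$, agree at the primes not containing $a$. At a prime $\p$ containing $a$, no element of $p+aP$ vanishes in $P(\p)$.
\end{proof}

\section{Existence of basic elements}\label{s3}

The following proposition is the main tool of the article.

\begin{proposition}\label{sub}
Let $A$ be a geometric subring of $R[T]$ with $A_s=R_s[T]$, and let $g=s^kT$, where $k$ is large enough that $g\in sA$. Let $M$ be a torsion-free $A$-module with $M_s=L[T]$ for an $R_s$-module $L$. Let $x=x(T)\in M^e$ be general for $g$, and assume that
\begin{equation}\label{hyp}
\dim(A/\p)\le|e-\mu_\p(M)|\quad\text{for all }\p\in\Supp(M)\text{ containing }g.
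\end{equation}
Then for every large $N$ there is $b\in1+s^NR$ such that $x(bT)$ lies in $M^e$ and is nowhere degenerate.
\end{proposition}

\begin{proof}
We first locate the primes where $x$ is degenerate, and then avoid them.

\step{1} Suppose that $x$ is degenerate at $\p$, and put $\mu=\mu_\p(M)>0$. There is a level chain $\p_0\subsetneq\dots\subsetneq\p_l=\p$ with $l>|e-\mu|$. By \eqref{hyp} we have $g\notin\p_0$. Hence $g\notin\p$, and so $s\notin\p$.

Put $\q=\p\cap R$ and $\q_0=\p_0\cap R$, and consider the prime $\z=\{F\in A:F(0)\in\q_0\}$. It contains $g$, and $A/\z=R/\q_0$. Both $\z$ and $\p_0$ lie over $\q_0$, which does not contain $s$, so $\mu_\z(M)=\mu_{\q_0}(L)=\mu$. Our chain gives a chain of length $l$ in the ring $(R/\q_0)_\q[T]$, whose dimension is $\hh(\q/\q_0)+1$. Applying \eqref{hyp} to $\z$, we obtain
\[\dim(R/\q_0)\le|e-\mu|\le l-1\le\hh(\q/\q_0).\]
Thus $\q$ is a maximal ideal of $R$. As $s\notin\q$, it meets $1+s^NR$ for every $N$.

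Each prime where $x$ is degenerate contains one of the finitely many critical primes where $x$ is degenerate. Taking a product over these, we find for any $N$ an element $b\in1+s^NR$ such that
\begin{equation}\label{bad}
x\text{ is degenerate at }\p\quad\Longrightarrow\quad b\in\p\ \text{ and }\ g\notin\p.
\end{equation}

\step{2} Write $x_i=\sum_j\ell_{ij}T^j$ with $\ell_{ij}\in L$. Let $N$ be so large that all the $s^N\ell_{ij}T^j$ lie in $sM$, and choose $b$ as above. Then
\[x_i(bT)-x_i(T)=\sum_j(b^j-1)\ell_{ij}T^j\in sM.\]
So $x(bT)\in M^e$. If $s\in\p$, then $x(bT)$ has the same image in $M(\p)^e$ as $x$, and it is not degenerate there by \eqref{bad}, since $g\in\p$.

If $s\notin\p$, regard $\p$ as a prime of $R_s[T]$ and put $\p'=\{F\in R_s[T]:F(bT)\in\p\}$. If $b\in\p'$, then $bT\in\p$, so $T\in\p'$ and $g\in\p'$. Hence $x$ is not degenerate at $\p'$, by \eqref{bad}. The substitution induces a field extension $k(\p')\to k(\p)$ over $R_s$, and the resulting map
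\[M(\p')=L\otimes_{R_s}k(\p')\longrightarrow L\otimes_{R_s}k(\p)=M(\p)\]
sends the image of $x_i(T)$ to that of $x_i(bT)$. Extension of the field preserves linear independence and spanning, so $x(bT)$ is not degenerate at $\p$.
\end{proof}

\begin{theorem}\label{basic}
Let $A$ be a geometric subring of $R[T]$. An $A$-module $M$ with $\mu_\p(M)\ge\dim(A/\p)$ at every minimal prime $\p$ contains a basic element.
\end{theorem}

\begin{proof}
We may assume that $R$ is reduced. We may also assume that $M$ is torsion-free: dividing by the torsion does not change $M$ at minimal primes, and any lift of a basic element is basic. If a prime $\p$ properly contains a minimal prime $\p_0$, then
\[\mu_\p(M)\ge\mu_{\p_0}(M)\ge\dim(A/\p_0)\ge\dim(A/\p)+1.\]
Choose $s$ by Lemma \ref{red}(2), and $g$ as in Proposition \ref{sub}. Since $g$ is a non-zero divisor, it lies in no minimal prime, so \eqref{hyp} holds with $e=1$. Lemma \ref{gp}(a) and Proposition \ref{sub} give a nowhere degenerate element of $M$. As no minimal prime is maximal, the hypothesis makes every $M(\p)$ non-zero. Hence this element is basic.
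\end{proof}

\section{Cancellation of projective modules}\label{s4}

We treat all $f$ at once, by moving a unimodular element until its coordinates lie in a polynomial subring of $A$.

\begin{proposition}\label{trans}
Let $R$ be reduced, $A$ a geometric subring of $R[T,f^{-1}]$, and $P$ a projective $A$-module of constant rank $r\ge d+1$. Then every unimodular element $(a,p)$ of $A\oplus P$ is carried to $(1,0)$ by an automorphism of $A\oplus P$.
\end{proposition}

\begin{proof}
By Lemma \ref{red}(2), we can choose $s$ so that $P_s$ has a basis consisting of elements of $P$. Use this basis to identify $P_s$ with $A_s^r$. After replacing $s$ by a power, we have $sT\in A$ and
\[sP\subset A^r\subset P.\]
Put $X=sT$, and let $B$ be the polynomial ring $R[X]\subset A$. Put $g=s^kf$ with $k>\deg f$. Then $g\in sB$ is a non-zero divisor of $A$, and $B_g=A_g=A_s$. Each of the following moves on $(a,p)$ is effected by an automorphism of $A\oplus P$:
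\begin{enumerate}[\quad(i)]
\item adding an element of $aP$ to $p$;
\item adding an element of $\CO(p)$ to $a$;
\item multiplying the column $(a,p)$ by $\gamma\in\GL_{r+1}(B)$, where $\gamma\equiv I\pmod{sB}$.
\end{enumerate}
For (iii), note that $\gamma^{\pm1}-I$ maps $A\oplus P$ into $A^{r+1}\subset A\oplus P$.

\step{1} We reduce to the case where $(a,p)$ is a unimodular column over $B$ with $a\in1+gB$.

By Corollary \ref{gpp} and move (i), assume that $p$ is general for $g$. A prime $\p\supset\CO(p)$ then has $h(\p)\ge d+1$. Since $\dim(A/gA)\le d$, we have $g\notin\p$. Since $A_g=B_g$, the prime $\p\cap B$ has height at least $d+1=\dim(B)$. It is therefore a maximal ideal not containing $g$, and so it meets the multiplicative set $1+gB$. As this holds for every prime containing $\CO(p)$, there is an element $u\in\CO(p)\cap(1+gB)$.

For large $l$ we have $(1-u)^l(a-1)\in gB$. Move (ii) replaces $a$ by $1+(1-u)^l(a-1)$, so we may assume that $a\in1+gB$. Likewise $(1-a)^lp\in B^r$ for large $l$, and move (i) replaces $p$ by this element. The column $(a,p)\in B^{r+1}$ is now unimodular over $B_g=A_s$ and modulo $gB$. Hence it is unimodular over $B$.

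\step{2} Let $K$ be the total quotient ring of $R$. As $K[X]$ is a product of principal ideal domains, $(a,p)$ is the first column of an invertible matrix over $K[X]$. So it is the first column of some $\alpha(X)\in\GL_{r+1}(R_t[X])$, where $t\in sR$ is a non-zero divisor of $R$. By Corollary \ref{gpp} over $B$, we can add an element of $aB^r$ to $p$ to make $p\in B^r$ general for $tX$. This is a move of type (i), and we apply the same row operations to $\alpha$.

Now apply Proposition \ref{sub} to the ring $B=R[X]$, the element $t$, the module $B^r$ and $e=1$. Condition \eqref{hyp} holds because $\dim(B/tXB)\le d\le r-1$. For every large $N$ we obtain $b\in1+t^NR$ such that the coordinates of $p(bX)$ generate the unit ideal of $B$. Put
\[\gamma=\alpha(bX)\,\alpha(X)^{-1}.\]
Fix $j$ such that $t^j\alpha$ and $t^j\alpha^{-1}$ have entries in $B$, and take $N>2j$. Then
\[\gamma-I=\bigl(\alpha(bX)-\alpha(X)\bigr)\alpha(X)^{-1}\]
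has entries in $t^{N-2j}B\subset sB$, and by symmetry so does $\gamma^{-1}-I$. Thus move (iii) takes $(a,p)$ to $(a(bX),p(bX))$.

Since $sP\subset A^r$, the ideal $\CO(p(bX))$, formed in $P$, contains $s$ times each coordinate of $p(bX)$. So it contains $s$. As $a(bX)\in1+sB$, move (ii) leads to $(1,p(bX))$, and then move (i) leads to $(1,0)$.
\end{proof}

\begin{theorem}\label{cancel}
Let $f\in R[T]$ be a non-zero divisor and $A$ a geometric subring of $R[T,f^{-1}]$. Every projective $A$-module $P$ of rank at least $d+1$ is cancellative.
\end{theorem}

\begin{proof}
Let $\psi:A\oplus Q\to A\oplus P$ be an isomorphism. We may assume that $R$ is reduced. We may also assume that $P$ has constant rank: to compare $P$ and $Q$ on one connected component of $\Spec(A)$, replace both on the other components by free modules of the rank they have on that one. Proposition \ref{trans} now gives $Q\cong(A\oplus P)/A\psi(1,0)\cong P$.
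\end{proof}

\section{Efficient generation of modules}\label{s5}

A non-minimal prime $\p$ of $A$ has $\dim(A/\p)\le d$, so the number $e=e(M)$ satisfies the hypothesis of the next theorem.

\begin{theorem}\label{gen}
Let $A$ be a geometric subring of $R[T]$ and $M$ an $A$-module. Let $e\ge0$ be an integer such that
\[e\ge\mu_\p(M)+\dim(A/\p)\quad\text{for all non-minimal primes }\p\text{ of }A\text{ with }M_\p\ne0.\]
Then $M$ can be generated by $e$ elements. In particular, $e(M)$ generators suffice.
\end{theorem}

\begin{proof}
We may assume that $R$ is reduced. Since no maximal ideal is a minimal prime, $e\ge\mu_\p(M)$ for every $\p$. By Nakayama's lemma, a nowhere degenerate $e$-tuple in $M$, or in a quotient of $M$, therefore generates that module. Let $N$ be the torsion submodule of $M$.

\step{1} Choose $s$ for $M/N$ by Lemma \ref{red}(2), and $g$ as in Proposition \ref{sub}. The primes containing $g$ are not minimal and $\mu_\p(M/N)\le\mu_\p(M)$, so \eqref{hyp} holds for $M/N$. Lemma \ref{gp}(b) and Proposition \ref{sub} show that $M/N$ is generated by $e$ elements.

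\step{2} Let $g'\in A$ be a non-zero divisor with $g'N=0$. By Step 1 and Lemma \ref{gp}(b), we have $M=N+Ay_1+\dots+Ay_e$ with $y$ general for $g'$. Suppose that $y$ is degenerate at $\p$. Then $N_\p\ne0$, so $g'\in\p$. There is thus a level chain $\p_0\subsetneq\dots\subsetneq\p_l=\p$ with $g'\in\p_0$ and
\[\dim(A/\p_0)\ge l>e-\mu_{\p_0}(M).\]
But $\p_0$ is not minimal and $\mu_{\p_0}(M)=\mu_\p(M)>0$, so this contradicts the hypothesis. Hence $y$ generates $M$.
\end{proof}

\end{document}
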